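\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sss}{\mathfrak{ss}}
\newcommand{\Nt}[1]{Nt(#1)}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pure}{\Vdash^{*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
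\newcommand{\mcY}{\mathcal{Y}}

\begin{document}

\title[Noetherian type and supersplitting numbers]{The possible values of the Noetherian type of $\beta\omega\setminus\omega$ and of the supersplitting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending results of Milovich, we determine all possible values of the pair $\la\Nt{\omega^*},\cc\ra$, where $\Nt{\omega^*}$ is the Noetherian type of $\omega^*=\beta\omega\setminus\omega$. The only restrictions are that both cardinals have uncountable cofinality, that $\Nt{\omega^*}\leq\cc^+$, and that CH implies $\Nt{\omega^*}=\omega_1$. We prove in ZFC that $\Nt{\omega^*}$ is the least of the supersplitting numbers $\sss_2\geq\sss_3\geq\cdots$. These numbers need not be equal: they can form any nonincreasing sequence of cardinals of uncountable cofinality.
\end{abstract}

\maketitle

\section{Introduction}

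\begin{definition}
A family of sets is $\kappa^{\mathrm{op}}$-\emph{like} if each of its members is contained in fewer than $\kappa$ of its members. The \emph{Noetherian type} $\Nt{X}$ of a space $X$ is the least infinite $\kappa$ for which some base of $X$ is $\kappa^{\mathrm{op}}$-like.
\end{definition}

This cardinal function is due to Peregudov~\cite{P}. We are concerned with its value at the space $\omega^*$ of nonprincipal ultrafilters on $\omega$, which Milovich~\cite{M} related to the following cardinals.

\begin{definition}
An $n$-\emph{coloring}, for $2\leq n<\omega$, is a map from $\omega$ to $n$. A \emph{coloring} is an $n$-coloring for some $n$. An infinite $x\subseteq\omega$ is \emph{homogeneous} for a coloring $f$ if $f$ is constant on a cofinite subset of $x$. A sequence $\la f_\alpha\ra_{\alpha<\mu}$ of colorings is $\kappa$-\emph{splitting} if each infinite $x\subseteq\omega$ is homogeneous for $f_\alpha$ for fewer than $\kappa$ indices $\alpha$.

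The \emph{supersplitting number} $\sss_n$ is the least $\kappa$ for which there is a $\kappa$-splitting sequence of $n$-colorings of length $\cc$. Allowing arbitrary colorings defines $\sss_\omega$. All these numbers are at most $\cc^+$.
\end{definition}

See Blass~\cite{Bl} for the standard cardinal characteristics and Engelking~\cite{E} for topological background.

Milovich proved that $\mathfrak{s}\leq\Nt{\omega^*}\leq\sss_\omega$, and that the second inequality is an equality if $\mathfrak{u}=\cc$. He forced $\Nt{\omega^*}=\kappa$ together with $\cc=\lambda$ in three cases: when $\kappa$ is regular and $\omega_1\leq\kappa\leq\lambda=\lambda^{<\kappa}$, when $\kappa=\lambda>\cf\lambda>\omega$, and when $\kappa=\lambda^+$ and $\cf\lambda>\omega_1$. (See Theorems 4.11, 2.13, and 2.3 of~\cite{M}.) Later, Kojman, Milovich, and Spadaro~\cite{KMS} studied the Noetherian types of powers of compact spaces. Garti and Shelah forced $\cc=\lambda$ together with the polarized relation $\binom{\lambda}{\omega}\to\binom{\lambda}{\omega}_2$ for each $\lambda=\lambda^\omega>\omega_1$ (see \cite{GS1,GS2}). In our notation, their relation says that $\sss_2=\cc^+$.

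We will prove the following three results. The last two assume GCH in the ground model.
\begin{enumerate}
\item In ZFC, $\Nt{\omega^*}=\sss_\omega$ (Theorem~\ref{THMequal}).
\item Given infinite cardinals $\kappa$ and $\lambda$, some ccc extension satisfies $\Nt{\omega^*}=\kappa$ and $\cc=\lambda$ if and only if $\kappa$ and $\lambda$ have uncountable cofinality, $\kappa\leq\lambda^+$, and $\la\kappa,\lambda\ra\neq\la\omega_2,\omega_1\ra$ (Theorem~\ref{THMpairs}).
\item A sequence of cardinals is $\la\sss_n\ra_{2\leq n<\omega}$ in some ccc extension if and only if it is nonincreasing and its terms have uncountable cofinality (Theorem~\ref{THMpattern} and Corollary~\ref{CORpattern}).
\end{enumerate}

Thus, each of $\cf\Nt{\omega^*}<\Nt{\omega^*}<\cc$, $\cf\cc<\Nt{\omega^*}<\cc$, and $\Nt{\omega^*}<\sss_2$ is consistent, while $\cf\Nt{\omega^*}=\omega$ is not. Our results answer Questions 1, 3, 5, and 6 of~\cite{M}, the first part of Question~2, and the second part of Question~11. In (3), we can also prescribe $\cc$ to be any regular cardinal at least $\sss_2$ that is not the successor of a cardinal of countable cofinality. We do not determine which nonconstant sequences can accompany the other values of $\cc$.

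\section{Basic results}

For $x\subseteq\omega$, write $x^*=\{p\in\omega^*:x\in p\}$. The next proof uses the disjoint finite covers of \cite[Lemma 2.7]{M}. There they come from points of large character. We only need points that belong to many members of the given base, and we find a clopen set of such points in ZFC. For regular cardinals, a similar use of such points appears in \cite[Section~2]{KMS}.

\begin{theorem}\label{THMequal}
$\Nt{\omega^*}=\sss_\omega$. Moreover, $\Nt{(\omega^*)^\gamma}=\sss_\omega$ whenever $0<\gamma<\cf\cc$.
\end{theorem}
\begin{proof}
Set $X=(\omega^*)^\gamma$ and $\kappa=\Nt{X}$. The Noetherian type of a product is at most the supremum of those of its factors~\cite{P}, and $\Nt{\omega^*}\leq\sss_\omega$ by \cite[Lemma 2.6]{M}. Hence, it suffices to prove $\sss_\omega\leq\kappa$.

Fix a $\kappa^{\mathrm{op}}$-like base $\mcB$ of $X$. Let $D$ be the set of points that belong to fewer than $\cc$ members of $\mcB$, and let $\pi$ be the projection of $X$ to coordinate $0$. We claim that $\pi[D]$ is finite. If not, choose a countable $D_0\subseteq D$ with infinite projection, and let $K$ be its closure. A member of $\mcB$ that meets $K$ also meets $D_0$. Since $\cf\cc>\omega$, the compact space $K$ has weight less than $\cc$, and therefore so does $\pi[K]$. This is impossible, because every infinite closed subset of $\omega^*$ contains a copy of $\beta\omega$.

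Choose an infinite $x\subseteq\omega$ with $x^*\cap\pi[D]=\emptyset$, and set $Y=\pi^{-1}[x^*]$. Each point of the compact set $Y$ belongs to at least $\cc$ members of $\mcB$. Hence, we can recursively choose pairwise disjoint finite families $\mcF_\alpha\subseteq\mcB$, for $\alpha<\cc$, each of which covers $Y$. Refine $\mcF_\alpha$ by a finite cover of $Y$ by clopen boxes, and consider the finite partition of $x$ generated by the subsets of $\omega$ that define these boxes. This gives a map $f_\alpha$ on $x$ with finite range and a finite $e_\alpha\subseteq\gamma$ containing $0$ such that every set of the form
\[
\{p\in X: p(i)\in(f_\alpha^{-1}\{c_i\})^*\text{ for all }i\in e_\alpha\}
\]
is contained in a member of $\mcF_\alpha$. Since $\gamma<\cf\cc$, we may assume that all $e_\alpha$ equal one set $e$.

Let $y\subseteq x$ be infinite. Whenever $y$ is homogeneous for $f_\alpha$, the nonempty open set $\{p\in X:p(i)\in y^*\text{ for all }i\in e\}$ is contained in a member of $\mcF_\alpha$. The families $\mcF_\alpha$ are disjoint, so this happens for fewer than $\kappa$ indices. Identifying $x$ with $\omega$, we obtain $\sss_\omega\leq\kappa$.
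\end{proof}

Parts (1) and (2) of the next proposition are contained in~\cite{M}.

\begin{proposition}\label{PROzfc}
The supersplitting numbers satisfy the following.
\begin{enumerate}
\item The sequence $\la\sss_n\ra_{2\leq n<\omega}$ is nonincreasing, with minimum $\sss_\omega$.
\item If $\cc=\omega_1$, then $\sss_2\leq\omega_1$.
\item Each $\sss_n$ has uncountable cofinality.
\item If $\sss_2=\cc^+$ or $\sss_2=\cc>\cf\cc$, then $\sss_2=\sss_\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\cf\cc>\omega$, every $\cc$-sequence of colorings has $\cc$ terms that are $n$-colorings for one $n$. This gives (1). For (2), enumerate $[\omega]^\omega$ in type $\omega_1$ and choose a $2$-coloring $f_\alpha$ for which none of the first $\alpha$ sets is homogeneous.

For (3), set $\kappa=\sss_n$ and fix a witness $\la f_\alpha\ra_{\alpha<\cc}$. Finitely many colorings have a common homogeneous set, so $\kappa$ is infinite. Suppose $\kappa=\sup_{i<\omega}\mu_i$ with each $\mu_i$ a cardinal below $\kappa$. By minimality of $\kappa$, the restrictions of the $f_\alpha$ to an infinite set never form a $\mu_i$-splitting sequence on that set. Hence, there are $x_0\supseteq x_1\supseteq\cdots$ such that $x_i$ is homogeneous for at least $\mu_i$ terms. An infinite pseudointersection of the $x_i$ is homogeneous for at least $\kappa$ terms, which is a contradiction.

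For (4), suppose that $\sss_2=\sss_n>\sss_{n+1}=\kappa$, and let $\la f_\alpha\ra_{\alpha<\cc}$ be a $\kappa$-splitting sequence of $(n+1)$-colorings. Given a cardinal $\mu<\sss_2$, some $y$ is homogeneous for $\mu$ of the $n$-colorings $\min\{f_\alpha,n-1\}$. Each corresponding $f_\alpha$ takes at most two values on a cofinite subset of $y$. Identifying $y$ with $\omega$, we obtain a $\kappa$-splitting sequence of $2$-colorings of length $\mu$. If $\sss_2=\cc^+$, then taking $\mu=\cc$ gives $\sss_2\leq\kappa$. If $\sss_2=\cc>\cf\cc$, then concatenating $\cf\cc$ such sequences gives $\sss_2\leq(\kappa\cdot\cf\cc)^+<\cc$. Both conclusions are contradictions.
\end{proof}

\section{Models of $\Nt{\omega^*}=\kappa$ and $\cc=\lambda$}

Like Milovich, we use a finite support iteration along a well-founded poset, in the sense of Groszek and Jech~\cite{GJ}, in which each stage has fewer than $\kappa$ predecessors. His iteration makes $\Nt{\omega^*}$ large by forcing $\mathfrak{p}=\kappa$, which is impossible if $\kappa$ is singular or exceeds $\cf\lambda$. By Theorem~\ref{THMequal}, it is enough to treat a suitable small subsequence of each $\lambda$-sequence of colorings.

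\begin{lemma}\label{LEMconstant}
Assume GCH. Suppose $\kappa\leq\lambda$ are cardinals of uncountable cofinality. Then some ccc extension satisfies $\cc=\lambda$ and $\sss_2=\sss_\omega=\kappa$.
\end{lemma}
\begin{proof}
By recursion on $t<\lambda$, we define sets $D_t\subseteq t$ and $Q_t$. Call $C\subseteq\lambda$ \emph{closed} if $D_t\subseteq C$ for all $t\in C$. Each $D_t$ will be closed and of size less than $\kappa$. For closed $C$, let $\PP_C$ consist of the finite functions $p$ with $\dom p\subseteq C$ and $p(t)\in Q_t$ for all $t\in\dom p$. The order on $Q_t$ will be given by a $\PP_{D_t}$-name. Set $q\leq p$ if $\dom p\subseteq\dom q$ and $q\rest D_t$ forces $q(t)\leq p(t)$ for all $t\in\dom p$.

There are two kinds of stages. At a \emph{Cohen stage}, $D_t=\emptyset$ and $Q_t=2^{<\omega}$, ordered by extension. At a \emph{Booth stage}, we are given $D_t$, an infinite cardinal $\mu\leq\card{t}$, and $\PP_{D_t}$-names $\la\dot g_\xi\ra_{\xi<\mu}$ for colorings. Choose a $\PP_{D_t}$-name for a nonprincipal ultrafilter, and let $\dot A_\xi$ name the color class of $\dot g_\xi$ that belongs to it. Set $Q_t=[\omega]^{<\omega}\times[\mu]^{<\omega}$, with $\la a',u'\ra\leq\la a,u\ra$ if $u\subseteq u'$ and $a\subseteq a'\subseteq a\cup\bigcap_{\xi\in u}\dot A_\xi$.

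For $\omega\leq\gamma<\lambda$, a \emph{$\gamma$-task} is a closed $D\subseteq\gamma$ of size less than $\kappa$ together with a $\mu$-sequence of nice $\PP_D$-names for colorings, for some infinite cardinal $\mu\leq\card{\gamma}$. Since $\card{\PP_\gamma}\leq\card{\gamma}$, there are at most $2^{\card{\gamma}}\leq\lambda$ such tasks. Fix in advance pairwise disjoint sets $\Lambda_\gamma\subseteq\lambda\setminus\gamma$ of size $\lambda$, for $\gamma<\lambda$. Use each $\gamma$-task at a Booth stage in $\Lambda_\gamma$. All other stages, including those in $\Lambda_0$, are Cohen stages.

Two conditions are compatible if they have the same Cohen strings and the same first components on their common domain. Hence, $\PP_\lambda$ is ccc by the $\Delta$-system lemma. If $C\subseteq C'$ are closed, $p\in\PP_{C'}$, and $q\leq p\rest C$ in $\PP_C$, then $q\cup(p\rest(C'\setminus C))$ extends both $p$ and $q$. Thus, $\PP_C$ is a complete suborder of $\PP_{C'}$. It follows that a Cohen stage outside $C$ adds a Cohen real over $V^{\PP_C}$. It also follows that at a Booth stage, the union of the first components in the generic filter is infinite and homogeneous for every $\dot g_\xi$. Finally, $\card{\PP_\lambda}=\lambda=\lambda^\omega$, so $\PP_\lambda$ forces $\cc=\lambda$.

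A nice name for a real mentions only countably many stages. Since $\kappa$ and $\lambda$ have uncountable cofinality, it is a $\PP_C$-name for a bounded closed $C$ of size less than $\kappa$. No set in $V^{\PP_C}$ is homogeneous for a Cohen real over that model. Therefore, the reals added at the Cohen stages witness $\sss_2\leq\kappa$.

It remains to prove $\sss_\omega>\mu$ for each infinite cardinal $\mu<\kappa$. Let $\la\dot g_\alpha\ra_{\alpha<\lambda}$ be nice names for colorings, and choose corresponding bounded closed sets $C_\alpha$ of size less than $\kappa$. There is a regular $\nu$ with $\mu<\nu\leq\lambda$ such that $\nu>\kappa$ if $\kappa<\lambda$, and $\nu>\cf\lambda$ if $\lambda$ is singular. Choose $J\in[\lambda]^\nu$, arranging that $\card{C_\alpha}$ is constant on $J$ if $\kappa<\lambda$. There is $I\in[J]^\mu$ such that $D=\bigcup_{\alpha\in I}C_\alpha$ is bounded in $\lambda$: if $\lambda$ is regular, any $I$ will do, and otherwise we use $\nu>\cf\lambda$. Then $\card{D}<\kappa$, by the choice of $J$ if $\kappa<\lambda$ and by boundedness if $\kappa=\lambda$. Hence, after reindexing, $D$ and $\la\dot g_\alpha\ra_{\alpha\in I}$ form a task. The stage that uses this task adds a set homogeneous for all these colorings.
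\end{proof}

The next lemma is the result of Garti and Shelah mentioned in the introduction. We include a short proof.

\begin{lemma}\label{LEMplus}
If $\lambda=\lambda^\omega>\omega_1$, then some ccc extension satisfies $\cc=\lambda$ and $\sss_\omega=\lambda^+$.
\end{lemma}
\begin{proof}
Choose $\theta\in\{\omega_1,\omega_2\}$ with $\theta<\lambda$ and $\theta\neq\cf\lambda$. Add $\lambda$ Cohen reals. Then perform a finite support iteration of length $\theta$, each step of which adds a pseudointersection of a nonprincipal ultrafilter by the usual $\sigma$-centered forcing. In the final model, $\cc=\lambda$. Given a $\lambda$-sequence of colorings, each term appears before stage $\theta$. Since $\theta$ is regular and differs from $\cf\lambda$, some intermediate model contains $\lambda$ of the terms. The next pseudointersection is homogeneous for all of them.
\end{proof}

\begin{theorem}\label{THMpairs}
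Assume GCH. For infinite cardinals $\kappa$ and $\lambda$, the following are equivalent.
\begin{enumerate}
\item Some ccc extension satisfies $\Nt{\omega^*}=\kappa$ and $\cc=\lambda$.
\item Some cofinality-preserving extension satisfies $\Nt{\omega^*}=\kappa$ and $\cc=\lambda$.
\item $\cf\kappa>\omega$, $\cf\lambda>\omega$, $\kappa\leq\lambda^+$, and $\la\kappa,\lambda\ra\neq\la\omega_2,\omega_1\ra$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{THMequal}, we may replace $\Nt{\omega^*}$ with $\sss_\omega$. Clearly (1) implies (2). Proposition~\ref{PROzfc} and K\"onig's theorem show that (2) implies (3). Lemmas~\ref{LEMconstant} and~\ref{LEMplus} show that (3) implies (1).
\end{proof}

\begin{remark}
Taking $\lambda=\aleph_{\omega_1}$ and $\kappa=\lambda^+$ gives $\Nt{\omega^*}=\cc^+$ and $\mathfrak{r}\geq\omega_1=\cf\cc$, as asked for in Question~1 of~\cite{M}.
\end{remark}

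\section{Models of $\Nt{\omega^*}<\sss_2$}

To separate the supersplitting numbers, we must add sets homogeneous for many $n$-colorings while preserving a splitting sequence of $m$-colorings for $m>n$. One such set may confine many of the $m$-colorings to a proper subset of their colors, and the intersection of several such sets could then be homogeneous for them. To prevent this, we extend a filter along the iteration and make each new homogeneous set a pseudointersection of it.

In this section, a \emph{filter} on $\omega$ is proper and contains the cofinite sets.

\begin{definition}
Let $\Psi$ be a filter on $\omega$. A set $x\subseteq\omega$ is $\Psi$-\emph{positive} if it meets every member of $\Psi$, and $\Psi$-\emph{null} otherwise. For $0<d<\omega$, a set $X\subseteq\omega\times\omega^d$ is $\Psi$-\emph{large} if it meets $E\times(\omega\setminus N)^d$ for all $E\in\Psi$ and $N<\omega$.
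\end{definition}

Note that $x$ is $\Psi$-positive if and only if $x\times\omega$ is $\Psi$-large. If a union of two sets is $\Psi$-large, then so is one of them.

\begin{definition}
Given a filter $F$ on $\omega$, the \emph{Laver forcing} $\LL(F)$ consists of the trees $T\subseteq\omega^{<\omega}$ with a stem $\sigma$ such that $\{a:\tau^\frown a\in T\}\in F$ whenever $\sigma\subseteq\tau\in T$. It is ordered by inclusion. For $\tau\in T$, let $T[\tau]$ be the set of nodes of $T$ comparable with $\tau$. Write $\sigma\pure\varphi$ if some condition with stem $\sigma$ forces $\varphi$.
\end{definition}

The intersection of two conditions with the same stem is a condition, so $\LL(F)$ is $\sigma$-centered. The generic branch $\ell\in\omega^\omega$ is a dominating real, and $\ran\ell$ is an infinite pseudointersection of $F$. If $\sigma\pure\varphi$, then $\{a:\sigma^\frown a\pure\varphi\}\in F$.

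\begin{definition}
Let $F$ and $\Psi$ be filters on $\omega$ in $V$, and let $G$ be $\LL(F)$-generic over $V$. A \emph{scheme} is a family $\la C_\sigma,T_{\sigma,j}:\sigma\in\omega^{<\omega},\ j<\omega\ra\in V$ such that $C_\sigma\in\Psi$ and $T_{\sigma,j}$ is a condition with stem $\sigma$. Its \emph{value} is
\[
\{j<\omega:\exists\sigma\ (j\in C_\sigma\text{ and }T_{\sigma,j}\in G)\}.
\]
Let $\Psi^G$ consist of the subsets of $\omega$ in $V[G]$ that contain the value of a scheme.
\end{definition}

We keep this notation through Lemma~\ref{LEMrectangle}.

\begin{lemma}\label{LEMextend}
$\Psi^G$ is a filter extending $\Psi$. Moreover, if $X\in V$ is a $\Psi$-large subset of $\omega\times\omega^d$, then the following hold.
\begin{enumerate}
\item $X$ is $\Psi^G$-large.
\item If $F$ is the cofinite filter, $d<m<\omega$, and $c_1,\dots,c_d<m$, then
\[
\{\la j,k_1,\dots,k_d\ra\in X:\ell(k_i)\not\equiv c_i\!\!\pmod m\text{ for all }i\}
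\]
is $\Psi^G$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
Intersecting two schemes termwise gives a scheme whose value is contained in both values. If $C\in\Psi$ and $C_\sigma=C$ for all $\sigma$, then the value is contained in $C$. Properness of $\Psi^G$ will follow from (1).

Fix a scheme, $N<\omega$, and a condition $T$ with stem $\sigma$. Choose $\la j,k_1,\dots,k_d\ra\in X$ with $j\in C_\sigma$ and all $k_i\geq\max\{N,\card{\sigma}\}$. Then $T\cap T_{\sigma,j}$ forces $j$ into the value of the scheme. This proves (1) by density. In (2), at most $d$ residues are forbidden at any coordinate, and every node beyond the stem has cofinitely many immediate successors. Hence, we can extend the stem of $T\cap T_{\sigma,j}$ past all the $k_i$ while avoiding the forbidden residues.
\end{proof}

The next lemma is a variant of the preservation arguments of Baumgartner and Dordal~\cite{BD} and of Brendle and Hru\v s\'ak~\cite{BH}. Given a name $\dot K$ for a subset of $\omega$ and $\sigma\in\omega^{<\omega}$, set
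\[
K_\sigma=\{k:\text{it is not the case that }\sigma\pure k\notin\dot K\},\qquad
Z_\sigma(\dot K)=\{\la a,k\ra:k\in K_{\sigma^\frown a}\}.
\]

\begin{lemma}\label{LEMbounded}
Suppose $B\subseteq\omega$ is in $V$, and $Z_\tau(\dot K)\cap(\omega\times B)$ is $F$-large for every $\tau$ such that $Z_\tau(\dot K)$ is $F$-large. If $N<\omega$ and $\sigma\pure\dot K\cap B\subseteq N$, then $\sigma\pure\dot K\subseteq K_\sigma\cap N'$ for some $N'<\omega$.
\end{lemma}
\begin{proof}
Let $T$ have stem $\sigma$ and force $\dot K\cap B\subseteq N$. Suppose $\sigma\subseteq\tau\in T$. If $\tau^\frown a\in T$, then $K_{\tau^\frown a}\cap B\subseteq N$. Hence, $Z_\tau(\dot K)\cap(\omega\times B)$ is not $F$-large, and so neither is $Z_\tau(\dot K)$. Choose $N_\tau<\omega$ with $\{a:K_{\tau^\frown a}\subseteq N_\tau\}\in F$. For each $k\in N_\tau\setminus K_\tau$, we also have $\{a:k\notin K_{\tau^\frown a}\}\in F$. Therefore,
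\[
\{a:K_{\tau^\frown a}\subseteq K_\tau\cap N_\tau\}\in F.
\]
Keeping only these successors at each $\tau$, we obtain $T'\leq T$ with stem $\sigma$ such that $K_\tau\subseteq K_\sigma\cap N_\sigma$ whenever $\sigma\subsetneq\tau\in T'$. If an extension of $T'$ forces $k\in\dot K$, then, lengthening its stem if necessary, we find such a $\tau$ with $k\in K_\tau$. Thus, $T'$ forces $\dot K\subseteq K_\sigma\cap N_\sigma$.
\end{proof}

The filter $\Psi^G$ was designed for the following lemma. Its point is that no relation between $A$ and $F$ is assumed.

\begin{lemma}\label{LEMrectangle}
For each $\Psi^G$-large $X\subseteq\omega\times\omega$ in $V[G]$, there is a countable family $\mcY\in V$ of subsets of $\omega\times\omega$ such that $X\cap(A\times B)$ is $\Psi^G$-large for all $A,B\subseteq\omega$ in $V$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] $Y\cap(A\times B)$ is $\Psi$-large for every $\Psi$-large $Y\in\mcY$.
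\item[(ii)] $Y\cap(\omega\times B)$ is $F$-large for every $F$-large $Y\in\mcY$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a name $\dot X$ for $X$ that every condition forces to be $\Psi^G$-large. Let $\dot X_j$ name $\{k:\la j,k\ra\in\dot X\}$. In $V$, define
\begin{align*}
Y_\sigma&=\{\la j,k\ra:\text{it is not the case that }\sigma\pure\la j,k\ra\notin\dot X\},\\
J_\sigma&=\bigl\{j:\sigma\pure\dot X_j\subseteq\{k:\la j,k\ra\in Y_\sigma\}\bigr\},\\
R_{\sigma,k}&=\{j:\la j,k\ra\in Y_\sigma\},\\
H_\sigma&=\{k:R_{\sigma,k}\text{ is $\Psi$-positive}\}.
\end{align*}
Let $\dot U_i$ name $\bigcup_{i\leq i'<\omega}H_{\ell\rest i'}$. Let $\mcY$ consist of all sets of the forms
\[
Y_\sigma,\quad(\omega\setminus J_\sigma)\times\omega,\quad R_{\sigma,k}\times\omega,\quad Z_\sigma(\dot X_j),\quad Z_\sigma(\dot U_i).
\]
Suppose $A$ and $B$ satisfy (i) and (ii). By (ii), Lemma~\ref{LEMbounded} applies to all $\dot X_j$ and $\dot U_i$. If the conclusion fails, then there are a condition $T$ with stem $\rho$, a scheme $\la C_\sigma,T_{\sigma,j}\ra$ with value $\dot E$, and $N<\omega$ such that
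\[
T\Vdash\dot X\cap\bigl((A\cap\dot E)\times(B\setminus N)\bigr)=\emptyset.
\]

Fix $\sigma$ with $\rho\subseteq\sigma\in T$. For $j\in A\cap C_\sigma$, the condition $T[\sigma]\cap T_{\sigma,j}$ shows that $\sigma\pure\dot X_j\cap B\subseteq N$. By Lemma~\ref{LEMbounded}, $A\cap C_\sigma\subseteq J_\sigma$. Applying (i) to $(\omega\setminus J_\sigma)\times\omega$, we see that $J_\sigma\in\Psi$. We also have
\begin{equation}\label{EQmiss}
Y_\sigma\cap\bigl((A\cap C_\sigma)\times(B\setminus N)\bigr)=\emptyset.
\end{equation}
Applying (i) to $R_{\sigma,k}\times\omega$ for $k\in B\setminus N$, we deduce that
\begin{equation}\label{EQrows}
H_\sigma\cap B\subseteq N.
\end{equation}
By \eqref{EQmiss} and (i), the set $Y_\sigma$ is not $\Psi$-large. Choose $C\in\Psi$ and $N_\sigma<\omega$ with $Y_\sigma\cap(C\times\omega)\subseteq\omega\times N_\sigma$, and set
\[
C'_\sigma=(C\cap J_\sigma)\setminus\bigcup\{R_{\sigma,k}:k\in N_\sigma\setminus H_\sigma\}.
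\]
Only finitely many $\Psi$-null sets were removed, so $C'_\sigma\in\Psi$. If $j\in C'_\sigma$ and $\la j,k\ra\in Y_\sigma$, then $k\in H_\sigma$. Since $C'_\sigma\subseteq J_\sigma$, for each $j\in C'_\sigma$ there is a condition $T'_{\sigma,j}$ with stem $\sigma$ that forces $\dot X_j\subseteq H_\sigma$.

Complete these choices to a scheme in such a way that $\rho\notin T'_{\sigma,j}$ whenever $\sigma\subsetneq\rho$. Let $\dot E'$ name its value. If $T'_{\sigma,j}$ is compatible with $T$, then $\rho\subseteq\sigma\in T$. Hence, $T$ forces $\dot X_j\subseteq\dot U_{\card{\rho}}$ for all $j\in\dot E'$. By \eqref{EQrows}, $T$ also forces $\dot U_{\card{\rho}}\cap B\subseteq N$. By Lemma~\ref{LEMbounded}, there are $T'\leq T$ and $N'<\omega$ such that $T'$ forces $\dot U_{\card{\rho}}\subseteq N'$. Then $T'$ forces $\dot X$ to be disjoint from $\dot E'\times(\omega\setminus N')$, contrary to the choice of $\dot X$.
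\end{proof}

At limit stages we use the following standard observation.

\begin{lemma}\label{LEMlimit}
Let $\la V_r\ra_{r\leq s}$ be the models given by a finite support iteration $\la\PP_r\ra_{r\leq s}$ of limit length, and let $X\subseteq\omega\times\omega$ be in $V_s$. There are sets $Y_r\in V_r$ with $X\subseteq Y_r\subseteq\omega\times\omega$, for $r<s$, such that every subset of $\omega\times\omega$ in $\bigcup_{r<s}V_r$ that is disjoint from $X$ is disjoint from $Y_r$ for all sufficiently large $r<s$.
\end{lemma}
\begin{proof}
Let $G_r$ denote the generic filter of $\PP_r$, and fix a name $\dot X$ for $X$. Let $Y_r$ be the set of pairs forced into $\dot X$ by some $q\in\PP_s$ with $q\rest r\in G_r$. Then $X\subseteq Y_r$. Suppose $p\in G_s$ forces $\dot X\cap\dot R=\emptyset$, and $r<s$ is so large that $p\in\PP_r$ and $\dot R$ is a $\PP_r$-name. If $q$ witnessed $e\in Y_r$ for some $e\in R$, then some $p'\in G_r$ below $p$ and $q\rest r$ would force $e\in\dot R$. This is impossible, because $p'$ and $q$ are compatible.
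\end{proof}

\begin{theorem}\label{THMpattern}
Assume GCH. Let $\kappa_2\geq\kappa_3\geq\cdots$ be cardinals of uncountable cofinality. Suppose $\lambda\geq\kappa_2$ is regular and is not the successor of a cardinal of countable cofinality. Then some ccc extension satisfies $\mathfrak{b}=\cc=\lambda$ and $\sss_n=\kappa_n$ for all $n\in\omega\setminus 2$. In this extension, $\Nt{\omega^*}=\min_n\kappa_n$.
\end{theorem}

The proof occupies most of the rest of this section. The hypotheses give $\lambda>\omega_1$, $\lambda^{<\lambda}=\lambda$, and $\nu^\omega<\lambda$ for all $\nu<\lambda$. Fix pairwise disjoint unbounded sets $W_m\subseteq\lambda$, for $2\leq m<\omega$, whose union $W$ has unbounded complement. For $\alpha\in W_m$, write $m(\alpha)=m$.

We force with a finite support iteration of length $\lambda$, with intermediate models $V_t$. The iterand at stage $t$ is $\LL(F_t)$ for a filter $F_t\in V_t$, and $\ell_t$ is its generic branch. The iteration is ccc. By induction, each proper initial segment has a dense subset of size less than $\lambda$, so $V_t$ has fewer than $\lambda$ reals for $t<\lambda$. Since dominating reals are added at every stage, $V_\lambda$ satisfies $\mathfrak{b}=\cc=\lambda$.

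For $\alpha\in W$, let $F_\alpha$ be the cofinite filter, and define
\[
f_\alpha(k)=\ell_\alpha(k)\bmod m(\alpha),\qquad B_{\alpha,c}=\{k:f_\alpha(k)\neq c\}\quad(c<m(\alpha)).
\]
We specify the other $F_t$ after Lemma~\ref{LEMcolor}, which does not depend on their choice.

Define filters $\Phi_t\in V_t$ for $t\leq\lambda$ as follows. Let $\Phi_0$ be the cofinite filter. Let $\Phi_{t+1}=\Phi_t^G$, where $G$ is the $\LL(F_t)$-generic filter over $V_t$. At limits, take the filter generated by the union. By Lemma~\ref{LEMextend}(1) and induction, a set in $V_s$ is $\Phi_s$-large if and only if it is $\Phi_t$-large, for any $t\geq s$. Hence, we may simply say \emph{large}, \emph{positive}, and \emph{null} when referring to these filters.

\begin{definition}
Let $I=[\delta,\delta')$ with $\delta<\delta'<\lambda$, and let $S\subseteq W$ be finite. A set $A\subseteq\omega$ in $V_{\delta'}$ is $\la I,S\ra$-\emph{free} if the following hold for every large $X\subseteq\omega\times\omega$ in $V_\delta$.
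\begin{enumerate}
\item $X\cap(A\times\omega)$ is large.
\item $X\cap(A\times B_{\alpha,c})$ is large for all $\alpha\in(W\cap I)\setminus S$ and $c<m(\alpha)$.
\end{enumerate}
\end{definition}

By Lemma~\ref{LEMextend}(2), $\omega$ is $\la I,\emptyset\ra$-free for every $I$. The next lemma is where the number of colors matters.

\begin{lemma}\label{LEMcolor}
Suppose $\delta<\delta'<\lambda$ and $g\in V_{\delta'}$ is an $n$-coloring. Then there are a positive $x\in V_\delta$, a color $\varepsilon<n$, and a finite $S\subseteq W_2\cup\dots\cup W_n$ such that $g^{-1}\{\varepsilon\}\cup(\omega\setminus x)$ is $\la[\delta,\delta'),S\ra$-free.
\end{lemma}
\begin{proof}
It suffices to find such $x$, $\varepsilon$, and $S$ with the following property.
\begin{itemize}
\item[$(*)$] $X\cap(g^{-1}\{\varepsilon\}\times B_{\alpha,c})$ is large for all large $X\subseteq x\times\omega$ in $V_\delta$, all $\alpha\in W\setminus(\delta\cup S)$, and all $c<m(\alpha)$.
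\end{itemize}
Indeed, given a large $X\in V_\delta$, we apply $(*)$ if $X\cap(x\times\omega)$ is large, and otherwise we apply Lemma~\ref{LEMextend}(2) to $X\setminus(x\times\omega)$. This gives clause (2) of freeness for every $\alpha\in W\setminus(\delta\cup S)$, and clause (1) follows.

Suppose that $(*)$ always fails. We construct positive sets $\omega=x_0\supseteq\dots\supseteq x_n$ in $V_\delta$ and, for $\varepsilon<n$, stages $\alpha_\varepsilon\in W\setminus\delta$, colors $c_\varepsilon<m(\alpha_\varepsilon)$, and maps $h_\varepsilon\colon x_{\varepsilon+1}\to\omega$ in $V_\delta$ with null fibers, such that
\begin{equation}\label{EQnull}
\{j\in x_{\varepsilon+1}:g(j)=\varepsilon\text{ and }h_\varepsilon(j)\in B_{\alpha_\varepsilon,c_\varepsilon}\}\text{ is null.}
\end{equation}
Given $x_\varepsilon$, let $X$, $\alpha_\varepsilon$, and $c_\varepsilon$ witness the failure of $(*)$ for $x_\varepsilon$, $\varepsilon$, and
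\[
S=\{\alpha_i:i<\varepsilon\text{ and }m(\alpha_i)\leq n\}.
\]
Set $B=B_{\alpha_\varepsilon,c_\varepsilon}$, and choose $E\in\Phi_\lambda$ and $N<\omega$ such that $X$ is disjoint from $(E\cap g^{-1}\{\varepsilon\})\times(B\setminus N)$. Set $X^k=\{j:\la j,k\ra\in X\}$ and $K=\{k:X^k\text{ is positive}\}$. Note that $K\in V_\delta$.

If $K$ is infinite, then Lemma~\ref{LEMextend}(2), applied to $\omega\times K$, gives $k\in(K\cap B)\setminus N$. The set $X^k\cap g^{-1}\{\varepsilon\}$ is null, so we let $x_{\varepsilon+1}=X^k$ and let $h_\varepsilon$ be the identity. If $K$ is finite, increase $N$ so that $K\subseteq N$. Set $x_{\varepsilon+1}=\bigcup_{k\geq N}X^k$, which is positive because $X$ is large. Let $h_\varepsilon(j)$ be the least $k\geq N$ with $j\in X^k$. Then $h_\varepsilon$ has null fibers, and the set in \eqref{EQnull} is disjoint from $E$. This completes the construction.

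Consider the set
\[
y=\{j\in x_n:f_{\alpha_\varepsilon}(h_\varepsilon(j))\neq c_\varepsilon\text{ for all }\varepsilon<n\}.
\]
By \eqref{EQnull}, $y$ is a union of $n$ null sets. We reach a contradiction by showing that $y$ is positive. A stage $\alpha$ with $m(\alpha)\leq n$ occurs at most once in $\la\alpha_\varepsilon\ra_{\varepsilon<n}$, by the choice of $S$. Hence, every $\alpha\in W$ occurs fewer than $m(\alpha)$ times. Starting with $x_n$, impose the requirements that define $y$ one stage at a time, in increasing order. When we reach $\alpha$, we have a positive $x'\subseteq x_n$ in $V_\alpha$. If $\alpha$ occurs at the indices $\varepsilon_1,\dots,\varepsilon_d$, then
\[
\{\la j,h_{\varepsilon_1}(j),\dots,h_{\varepsilon_d}(j)\ra:j\in x'\}
\]
is large, because the maps have null fibers. Since $d<m(\alpha)$, Lemma~\ref{LEMextend}(2) shows that the members of $x'$ satisfying these $d$ requirements form a positive set in $V_{\alpha+1}$. Thus, $y$ is positive.
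\end{proof}

\begin{definition}
An $n$-\emph{ladder} consists of a set $x$ and a sequence $\la I_\beta,S_\beta,A_\beta\ra_{\beta<\mu}$, with $\omega\leq\mu<\kappa_n$, satisfying the following.
\begin{enumerate}
\item The $I_\beta$ are pairwise disjoint, nonempty, bounded intervals of $\lambda$, listed in increasing order.
\item $x\subseteq\omega$ is positive and belongs to $V_{\min I_0}$.
\item $S_\beta$ is a finite subset of $W_2\cup\dots\cup W_n$, and $A_\beta$ is $\la I_\beta,S_\beta\ra$-free.
\end{enumerate}
The ladder is \emph{available} at $t$ if it belongs to $V_t$ and all its intervals are contained in $t$. To \emph{use} it at $t$ is to let $F_t$ be generated by $\Phi_t\cup\{x\}\cup\{A_\beta:\beta<\mu\}$.
\end{definition}

Such an $F_t$ is proper. Indeed, for finite $u\subseteq\mu$, successive applications of clause (1) of freeness show that $x\cap\bigcap_{\beta\in u}A_\beta$ is positive. Since largeness is absolute, $V_t$ correctly determines which objects are ladders available at $t$.

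Each ladder in $V_\lambda$ has length less than $\lambda$, so it is available at all sufficiently large stages. Since $\lambda^{<\lambda}=\lambda$, the usual bookkeeping lets us arrange that, for every $n$, every $n$-ladder in $V_\lambda$ is used at some stage outside $W$. Each such stage records one $n$ and one $n$-ladder. At all remaining stages, let $F_t$ be the cofinite filter. This completes the definition of the iteration, and we now work in $V_\lambda$.

\begin{lemma}\label{LEMlower}
$\sss_n\geq\kappa_n$ for all $n\in\omega\setminus 2$.
\end{lemma}
\begin{proof}
Let $\la g_\delta\ra_{\delta<\lambda}$ be $n$-colorings, and let $\mu<\kappa_n$ be an infinite cardinal. For each $\delta<\lambda$ of cofinality $\omega_1$, choose $\delta'$ with $\delta<\delta'<\lambda$ and $g_\delta\in V_{\delta'}$. Let $x_\delta$, $\varepsilon_\delta$, and $S_\delta$ be as in Lemma~\ref{LEMcolor}. Then $x_\delta\in V_\gamma$ for some $\gamma<\delta$. By Fodor's lemma, one $\gamma$ works for stationarily many $\delta$. Since $V_\gamma$ has fewer than $\lambda$ reals, there is $x$ with $x_\delta=x$ for unboundedly many $\delta$.

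Choose an increasing $\mu$-sequence of these $\delta$ for which the intervals $[\delta,\delta')$ are disjoint. Together with $x$, the sets $S_\delta$, and the sets $g_\delta^{-1}\{\varepsilon_\delta\}\cup(\omega\setminus x)$, these intervals form an $n$-ladder. If it is used at $t$, then $\ran\ell_t$ is almost contained in $g_\delta^{-1}\{\varepsilon_\delta\}$ for each chosen $\delta$. Thus, $\la g_\delta\ra_{\delta<\lambda}$ is not $\mu$-splitting.
\end{proof}

\begin{lemma}\label{LEMupper}
The sequence $\la f_\alpha\ra_{\alpha\in W_m}$ is $\kappa_m$-splitting for all $m\in\omega\setminus 2$.
\end{lemma}
\begin{proof}
Fix an infinite $z\subseteq\omega$. For a sufficiently large regular $\chi$, let $M\prec H(\chi)$ be countable and contain $z$, $\lambda$, the assignment of ladders to stages, and the sequence
\[
\la\mathcal{P}(\omega)\cap V_t,\ \mathcal{P}(\omega\times\omega)\cap V_t,\ \Phi_t,\ F_t\ra_{t<\lambda}.
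\]
Let $\Sigma$ be the union of all the sets $S_\beta$ in all the ladders used at stages in $M$. An $n$-ladder contributes nothing to $\Sigma\cap W_m$ if $n<m$, and it contributes fewer than $\kappa_n\leq\kappa_m$ elements if $n\geq m$. Since $\cf\kappa_m>\omega$, the set $(M\cup\Sigma)\cap W_m$ has size less than $\kappa_m$.

Fix $\alpha\in W_m\setminus(M\cup\Sigma)$ and $c<m$, and set $B=B_{\alpha,c}$. It suffices to show that $z\cap B$ is infinite. Call $A\subseteq\omega$ \emph{remote} if $A=\bigcap_{i<d}A_i$ for some $d<\omega$, where $A_i$ is $\la I_i,S_i\ra$-free, $\alpha\notin S_i$, and the intervals $I_i$ are disjoint from each other and from $M$. We allow $d=0$, so $\omega$ is remote. The case $A=\omega$ and $X=\omega\times z$ of the following claim completes the proof of the lemma.

\begin{claim}
If $s\in M\cap\lambda$, $X\in M\cap V_s$ is a large subset of $\omega\times\omega$, and $A$ is remote, then $X\cap(A\times B)$ is large.
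\end{claim}

We prove the claim by induction on $s$, for all remote sets at once. Fix $A=\bigcap_{i<d}A_i$ as above. We may assume that $\alpha$ lies in some $I_i$, since otherwise we can add the $\la\{\alpha\},\emptyset\ra$-free set $\omega$ to the list. As $s\in M$, each $I_i$ lies entirely below or entirely above $s$. Set $A^-=\bigcap\{A_i:I_i\subseteq s\}$. Set $B^-=B$ if $\alpha<s$, and $B^-=\omega$ otherwise. Both sets belong to $V_s$.

It is enough to show that $X\cap(A^-\times B^-)$ is large. To see this, go through the intervals $I_i$ above $s$ in increasing order. At each one, intersect the current set with $A_i\times B$ if $\alpha\in I_i$, and with $A_i\times\omega$ otherwise. When $I_i$ is reached, the current set is in $V_{\min I_i}$, so it stays large by freeness. The final set is $X\cap(A\times B)$.

If $s=0$, then $A^-=B^-=\omega$ and we are done. If $\cf s>\omega$, then $X\in V_r$ for some $r<s$. The least such $r$ is in $M$, so the induction hypothesis applies.

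Suppose $\cf s=\omega$. Then $M\cap s$ is cofinal in $s$, so each $I_i\subseteq s$ is bounded in $s$. Hence, $A^-$ and $B^-$ belong to $\bigcup_{r<s}V_r$. By elementarity, $M$ contains a sequence $\la Y_r\ra_{r<s}$ as in Lemma~\ref{LEMlimit}. If $X\cap(A^-\times B^-)$ is not large, then $X$ is disjoint from
\[
R=(A^-\cap E)\times(B^-\setminus N)
\]
for some $E\in\bigcup_{r<s}\Phi_r$ and $N<\omega$. Hence, $Y_r\cap R=\emptyset$ for some $r\in M\cap s$. But $Y_r\in M\cap V_r$ is large, because it contains $X$. This contradicts the induction hypothesis.

Finally, suppose $s=r+1$. Then $r\in M$, so $r$ lies in no $I_i$. Hence, $A^-,B^-\in V_r$. Apply Lemma~\ref{LEMrectangle} to $X$ over $V_r$, with $F=F_r$ and $\Psi=\Phi_r$. By elementarity, we may assume $\mcY\subseteq M\cap V_r$. Condition (i) holds for $A^-$ and $B^-$ by the induction hypothesis. To verify (ii), let $Y\in M\cap V_r$ be $F_r$-large. Since $B\subseteq B^-$, it suffices to show that $Y$ meets $C\times(B\setminus N)$ for all $C\in F_r$ and $N<\omega$.

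If $F_r$ is the cofinite filter, then $M\cap V_r$ contains a sequence of pairs $\la a_i,k_i\ra\in Y$, for $i<\omega$, that is strictly increasing in both coordinates. By the induction hypothesis applied to $\omega\times\{k_i:i<\omega\}$, infinitely many $k_i$ lie in $B$, as required.

Otherwise, a ladder consisting of $x$ and $\la I'_\beta,S'_\beta,A'_\beta\ra_{\beta<\mu}$ is used at $r$, and this ladder belongs to $M$. We may assume that
\[
C=E\cap x\cap\bigcap_{\beta\in v}A'_\beta\cap\bigcap_{\beta\in u}A'_\beta,
\]
where $E\in\Phi_r$, and $v\subseteq\mu\cap M$ and $u\subseteq\mu\setminus M$ are finite. The set
\[
Y'=Y\cap\Bigl(\bigl(x\cap\bigcap_{\beta\in v}A'_\beta\bigr)\times\omega\Bigr)
\]
belongs to $M\cap V_r$, and it is large because $Y$ is $F_r$-large. If $I'_\beta$ contains an element of $M$, then $\beta$ is definable from that element and the ladder, so $\beta\in M$. Also, $\alpha\notin S'_\beta$ for all $\beta$, because $\alpha\notin\Sigma$. Therefore, $A'=\bigcap_{\beta\in u}A'_\beta$ is remote. By the induction hypothesis, $Y'\cap(A'\times B)$ is large, and so $Y$ meets $C\times(B\setminus N)$.

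Thus, (ii) holds. By Lemma~\ref{LEMrectangle}, $X\cap(A^-\times B^-)$ is large. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMpattern}]
In $V_\lambda$, we have $\card{W_m}=\lambda=\cc$ for all $m$. Hence, Lemmas~\ref{LEMlower} and~\ref{LEMupper} give $\sss_n=\kappa_n$ for all $n$. The value of $\Nt{\omega^*}$ follows from Theorem~\ref{THMequal} and Proposition~\ref{PROzfc}(1).
\end{proof}

\begin{corollary}\label{CORpattern}
Assume GCH. A sequence $\la\kappa_n\ra_{2\leq n<\omega}$ of cardinals equals $\la\sss_n\ra_{2\leq n<\omega}$ in some ccc extension if and only if it is nonincreasing and every $\kappa_n$ has uncountable cofinality.
\end{corollary}
\begin{proof}
Necessity follows from Proposition~\ref{PROzfc}. For sufficiency, apply Theorem~\ref{THMpattern} with $\lambda=\kappa_2^+$.
\end{proof}

Recall that $\binom{\lambda}{\omega}\to\binom{\omega_1}{\omega}_n$ means that every map from $\lambda\times\omega$ to $n$ is constant on the product of an uncountable set and an infinite set.

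\begin{corollary}
For each $n\in\omega\setminus 2$, it is consistent that $\cc=\omega_2$ and that $\binom{\omega_2}{\omega}\to\binom{\omega_1}{\omega}_n$ holds while $\binom{\omega_2}{\omega}\to\binom{\omega_1}{\omega}_{n+1}$ fails.
\end{corollary}
\begin{proof}
By the pigeonhole principle, $\binom{\cc}{\omega}\to\binom{\omega_1}{\omega}_m$ is equivalent to $\sss_m>\omega_1$. In Theorem~\ref{THMpattern}, take $\lambda=\kappa_2=\dots=\kappa_n=\omega_2$ and $\kappa_m=\omega_1$ for $m>n$.
\end{proof}

\section{Questions}

Proposition~\ref{PROzfc}(4) shows that Theorem~\ref{THMpattern} cannot be extended to all $\lambda\geq\kappa_2$ of uncountable cofinality, even if we drop the conclusion about $\mathfrak{b}$. Our results leave the following two cases open.

\begin{question}
Can $\sss_\omega<\sss_2<\cc$ hold with $\cc$ singular?
\end{question}

\begin{question}
Can $\sss_\omega<\sss_2$ hold with $\cc$ the successor of a singular cardinal of countable cofinality?
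\end{question}

\end{document}
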